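\documentclass[5p,twocolumn,number,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\CS}{{\rm CS}}
\newcommand{\link}{{\rm Link}}
\newcommand{\tq}{\tilde q}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vevs}[1]{\langle #1\rangle}
\newcommand{\er}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{Elementary solitons and the irreducible 4-group\\ of topological axion electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the topological field theory of a massive axion with $k$ vacua, coupled at level $N$ to a photon that is Higgsed to $\bZ_q$. Its known invertible 0- and 1-form symmetries are $\bZ_{\gcd(N,k)}$ and $\bZ_{\gcd(N,q)}$. We show that the elementary domain wall and the elementary vortex are invertible symmetry generators for every $N$. They generate $\bZ_{kr}$ and $\bZ_q$, where $r=\tq/\gcd(N,\tq)$ and $\tq=q\gcd(2,q)$. Two vortices linked on a wall acquire the phase $e^{-2\pi iN/(kq^2)}$. We prove that the resulting 4-group can be reduced to a 3-group if and only if $\gcd(k,\tq)$ divides $N$, and we extend this criterion to any number of axions and photons. Unless $N$ is odd and $q$ is even, we also obtain the Postnikov data of the 4-group as explicit cochains.
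\end{abstract}

\maketitle

\section{Introduction}
The axion was introduced to explain why the strong interaction conserves CP~\cite{PQ,Weinberg,Wilczek78}, and it has since become a standard effective degree of freedom in fields ranging from cosmology to topological superconductivity~\cite{QWZ}. These applications share the coupling of the axion to $\boldsymbol E\cdot\boldsymbol B$~\cite{Wilczek87}. If the axion has a periodic potential and the photon is Higgsed, the system is gapped and supports two kinds of solitons, axionic domain walls and magnetic vortices. The coupling ties them together, since a flux that pierces a wall binds a fractional charge~\cite{Sikivie}.

At long distances such solitons become generators of higher-form symmetries~\cite{GKSW}, and their intersections are described by higher groups~\cite{KT,CDI,BCH,TU}. Hidaka, Nitta and Yokokura applied this idea to the gapped phase, whose low energy limit they named topological axion electrodynamics~\cite{HNY}. For $k$ vacua, Higgs charge $q$ and coupling $N$, they obtained a $\bZ_m$ 0-form symmetry and a $\bZ_p$ 1-form symmetry, with
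\begin{equation}
m=\gcd(N,k),\qquad p=\gcd(N,q).
\end{equation}
They found a fractional linking phase on the wall and a 4-group, which they then coupled to background fields~\cite{HNY2}. This description contains the elementary wall only if $k$ divides $N$, and the elementary vortex only if $q$ divides $N$. For $N=1$ both groups are trivial. The missing transformations were later realized as non-invertible symmetries~\cite{CLS,CO,CLS2,Yokokura}, which describe the solitons when either the axion or the photon remains massless~\cite{HNY3}. A 4-group has also been found for a different coupling, one that gauges the shift of the axion~\cite{SY}.

A separate line of work treats finite gauge theories with a single vacuum. There, walls carrying a Dijkgraaf-Witten or Chern-Simons (CS) term~\cite{DW} combine with flux sheets and Wilson lines into a 3-group, which can be detected by operator-valued commutators~\cite{Codim2,BCHK,BHK}. We will use both this 3-group and this method of detecting it.

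In this Letter, we evaluate the path integral of topological axion electrodynamics exactly. We find that the elementary wall and vortex are topological and invertible for all $(N,k,q)$. The 0- and 1-form generators of Refs.~\cite{HNY,HNY2} are composites of them and of a CS wall, and the linking phase of Ref.~\cite{HNY} is a power of a more basic one. We then construct the 4-group of the elementary solitons and decide exactly when it requires a 3-form symmetry. The answer is governed by
\begin{equation}
\nu=N \bmod \gcd(k,\tq),\qquad \tq:=q\gcd(2,q),
\label{nu}
\end{equation}
and the 3-form symmetry is unavoidable if and only if $\nu\neq0$. The solution also shows that the topological order in the bulk is $\bZ_q$, rather than the $\bZ_p$ proposed in Ref.~\cite{HNY}.

\section{Topological axion electrodynamics as a finite sum}
Here, we reduce the path integral with arbitrary walls and vortices to a finite sum. The action is~\cite{HNY}
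\begin{equation}
S=\int_M\Big(\frac{k}{2\pi}c\wedge d\phi+\frac{q}{2\pi}b\wedge da+\frac{N}{8\pi^2}\phi\,da\wedge da\Big).
\label{action}
\end{equation}
The axion $\phi$ is $2\pi$ periodic, and $a$, $b$, $c$ are $U(1)$ gauge fields of degree 1, 2, 3. We take $k,q\geq1$ and $N\in\bZ$, and $M$ is a closed connected spin 4-manifold. We write $F=da/2\pi$, and define delta function forms by $\int_\Sigma\omega=\int_M\omega\wedge\delta(\Sigma)$.

The last term needs a global definition. A closed spin 3-manifold $Y$ with $U(1)$ connections bounds a spin 4-manifold $X$ over which the connections extend. The quantities
\begin{equation}
\CS_Y(a)=\frac12\int_XF\wedge F,\qquad
\vevs{a,a'}=\int_XF\wedge F'
\end{equation}
are independent of $X$ modulo 1, because closed spin 4-manifolds have even intersection forms~\cite{DW,BM}. For any integer $x$, they obey
\begin{equation}
\begin{split}
\CS(a+a')&=\CS(a)+\CS(a')+\vevs{a,a'},\\
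\CS(xa)&=x^2\,\CS(a).
\end{split}
\label{quad}
\end{equation}
Choose a regular value $\theta$ of $\phi$, and orient the level set ${\cal V}_\theta$ as the boundary of the side on which $\phi$ is larger. Away from ${\cal V}_\theta$, lift $\phi$ to a real function $\phi_\theta\in(\theta,\theta+2\pi)$. As usual for a periodic coupling~\cite{CFLS}, the last term of \er{action} means $2\pi NI$, where
\begin{equation}
I=\frac12\int_{M\setminus{\cal V}_\theta}\frac{\phi_\theta}{2\pi}F\wedge F+\CS_{{\cal V}_\theta}(a)\mod 1.
\label{I}
\end{equation}
Raising $\theta$ adds to the first term the integral of $\frac12F\wedge F$ over the region swept out, and subtracts the same amount from the second. Thus $I$ does not depend on $\theta$. For a one-parameter family of fields, we cut $[0,1]\times M$ in the same way, and the Stokes theorem gives
\begin{equation}
I\big|_1-I\big|_0=\frac12\int_{[0,1]\times M}\frac{d\phi}{2\pi}\wedge F\wedge F.
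\label{var}
\end{equation}
In particular, $I=\frac1{4\pi}\int_M\phi\,F\wedge F$ whenever $\phi$ has a global real lift.

The worldvolume of an elementary wall and the worldsheet of an elementary vortex are the operators
\begin{equation}
D({\cal V})=e^{-i\int_{\cal V}c},\qquad V({\cal S})=e^{-i\int_{\cal S}b}.
\end{equation}
We take each ${\cal S}$ to have a trivial normal bundle, and smooth the delta function forms over thin neighborhoods. A collection of walls defines a periodic scalar $\Phi$ that vanishes outside these neighborhoods and has $d\Phi=2\pi\sum\delta_1({\cal V})$. A collection of vortices defines a connection $\hat a$ that is trivialized outside them and has $d\hat a=2\pi\sum\delta_2({\cal S})$.

The fields $c$ and $b$ are Lagrange multipliers. Integrating over them, including their flux sectors, imposes $k\phi=\Phi$ and $qa=\hat a$ as equations for periodic scalars and for connections, as in any $BF$ theory~\cite{BS,KS}. Therefore,
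\begin{equation}
Z[\Phi,\hat a]=\frac1q\sum_{k\phi=\Phi}\ \sum_{qa=\hat a}e^{2\pi iNI(\phi,a)}.
\label{Z}
\end{equation}
The first sum has $k$ terms or none. The second runs over $q$-th roots of the line bundle with connection $\hat a$, and has $|H^1(M,\bZ_q)|$ terms or none. Local operators $e^{i\phi}$ and Wilson loops $W({\cal C})=e^{i\int_{\cal C}a}$ are inserted in the summand.

\section{Higher-form global symmetries generated by elementary solitons}
We show that $D$ and $V$ are invertible symmetry generators, and that their groups are
\begin{equation}
\bZ_{kr}\ \text{(0-form)},\quad \bZ_q\ \text{(1-form)},\quad r:=\frac{\tq}{\gcd(N,\tq)}.
\label{groups}
\end{equation}

The reason is simple. The equations of motion of $\phi$ and $a$ contain the terms $N\,da\wedge da$ and $N\,d\phi\wedge da$. In Ref.~\cite{HNY}, these were absorbed into the currents, and gauge invariance then restricted the groups to $\bZ_m$ and $\bZ_p$. However, both terms vanish by the constraint $da=0$. Hence $c$ and $b$ are closed by themselves.

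For a proof that includes contact terms, deform the walls and vortices. Each root in \er{Z} follows the deformation in a unique way. Moreover, $d\phi=d\Phi/k$ and $da=d\hat a/q$ are the same for all roots. By \er{var}, $Z$ is multiplied by the c-number
\begin{equation}
\exp\Big(\frac{iN}{8\pi^2kq^2}\int_{[0,1]\times M}d\Phi\wedge d\hat a\wedge d\hat a\Big).
\label{anomaly}
\end{equation}
This equals 1 unless a wall passes through an intersection point of two vortices. Thus $D$ and $V$ are topological. The sources $\Phi$ and $\hat a$ are additive, and the source of an object together with its parallel reverse deforms to zero. Thus $D$ and $V$ are invertible.

To find the groups, we cut \er{Z} open along a closed connected spin 3-manifold $Y$. The Hilbert space has the basis $\ket{j,a}$, where $\phi=2\pi j/k$ with $j=0,\dots,k-1$, and $a\in H^1(Y,\bZ_q)$ is a flat connection. We introduce the CS wall
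\begin{equation}
T=T(a)=e^{2\pi i\,\CS_Y(a)},
\end{equation}
and take $\theta$ slightly below 0 in \er{I}. Across $D(Y)$, the axion rises by $2\pi/k$ while $F=0$. It meets the cut only if $j=k-1$, so that
\begin{equation}
\begin{split}
D\ket{j,a}&=T(a)^{N\delta_{j,k-1}}\ket{j+1\bmod k,\,a},\\
V(s)\ket{j,a}&=\ket{j,a+s}.
\end{split}
\label{ops}
\end{equation}
In the second line, $s\in H^1(Y,\bZ_q)$ is Poincar\'e dual to the vortex sheet. There is no phase, since $\phi$ is constant and $F\wedge F=0$ along the sheet.

A general $s$ is dual to sheets that meet in groups of $q$ along a junction line $\gamma_s$, which is dual to the Chern class of $s$. For such $s$, \er{ops} defines the junction. Other definitions will be allowed in Sec.~\ref{sec:4group}. For flat $a$, the pairing $\vevs{a,s}$ is the holonomy of $a$ around $\gamma_s$, and \er{quad} becomes
\begin{equation}
T(a+s)=T(a)\,T(s)\,W(\gamma_s).
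\label{shift}
\end{equation}

Equation~\eqref{ops} gives the fusion rules
\begin{equation}
D^k=T^N,\qquad V(s)^q=1.
\label{fusion}
\end{equation}
It remains to find the order of $T$. From $qa=0$ and \er{quad}, we have $q^2\CS(a)=0$ and $2q\,\CS(a)=\vevs{qa,a}=0$. Since $\gcd(q^2,2q)=\tq$, it follows that $T^{\tq}=1$. On the lens space $L(q,1)$, flat connections are labeled by $x\in\bZ_q$, and $\vevs{x,x'}=xx'/q$ for a suitable orientation. Hence, for any spin structure,
\begin{equation}
T(x)=\zeta^{x^2},\qquad \zeta^2=e^{2\pi i/q},\qquad\zeta^{\tq}=1.
\label{lens}
\end{equation}
These conditions make $\zeta$ a primitive $\tq$-th root of unity. Therefore $T$ has order $\tq$, and $D$ has order $kr$. That $V$ has order $q$ follows from its action on Wilson loops in the next section. This proves \er{groups}.

The generators of Ref.~\cite{HNY} are the composites
\begin{equation}
\begin{split}
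U_0&=D^{n_0k/m}\,T^{-n_0N/m},\\
U_1&=V^{n_1q/p}\exp\Big(-\frac{in_1N}{2\pi p}\int_{\cal S}\phi\,da\Big),
\end{split}
\label{old}
\end{equation}
with $n_0,n_1\in\bZ$. The relation $U_0^m=1$ is a consequence of \er{fusion}. Like the 2- and 3-form generators, $D$ and $V$ are emergent. Their topological nature relies on the absence of both kinetic terms, which is why it does not conflict with the non-invertibility found in Ref.~\cite{HNY3}.

\section{Topological order in the bulk}
The bulk has $\bZ_q$ topological order for every $N$. Without walls and vortices, $\phi$ is constant and $a$ is flat, so that $I=0$. Then \er{Z} is the partition function of $k$ copies of the untwisted $\bZ_q$ gauge theory. Each vacuum has $|H^1(Y,\bZ_q)|$ states, for instance $q^3$ on a 3-torus. On $S^4$, the constraint $qa=\hat a$ gives the Aharonov-Bohm phase
\begin{equation}
\vevs{V({\cal S})W({\cal C})}=e^{2\pi i\,\link({\cal S},{\cal C})/q}.
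\end{equation}
The $\bZ_p$ phase of Ref.~\cite{HNY} is the part of this phase that is seen by the subgroup in \er{old}. In particular, the bulk remains topologically ordered when $p=1$ and $q>1$. Thus $N$ does not affect the individual vacua. It specifies, through \er{ops}, which interface between them is the axionic wall.

\section{Topological order on axionic domain walls}
We now show that vortices linked on a wall have a fractional phase that generates the group
\begin{equation}
\bZ_{kq^2/\gcd(N,kq^2)}.
\label{order}
\end{equation}
Roughly speaking, a vortex carries the flux $2\pi/q$ and binds the charge $N/(kq)$ where it pierces a wall. Two such composites braid with the angle $2\pi N/(kq^2)$.

To derive this, take $M=S^4$, a wall on ${\cal V}=\partial\Omega$, and vortices on ${\cal S}$ and ${\cal S}'$, with multiplicities $w,v,v'\in\bZ$. There is a single root $a$, and the roots $\phi$ are globally real:
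\begin{equation}
\phi=\frac{2\pi}{k}(j+w1_\Omega),\quad
F=\frac{v\,\delta_2({\cal S})+v'\delta_2({\cal S}')}{q}.
\end{equation}
Here $1_\Omega$ is the smoothed characteristic function of $\Omega$. The term with $j$ drops out of $I$, because $\int_{S^4}F\wedge F=0$. By the Stokes theorem, the linking number of the loops ${\cal S}\cap{\cal V}$ and ${\cal S}'\cap{\cal V}$ is
\begin{equation}
\link({\cal S},{\cal S}')|_{\cal V}=-\int_\Omega\delta_2({\cal S})\wedge\delta_2({\cal S}'),
\end{equation}
in the convention of Ref.~\cite{HNY}. We obtain
\begin{equation}
\begin{split}
&\vevs{D({\cal V})^w\,V({\cal S})^v\,V({\cal S}')^{v'}}=e^{i\vartheta},\\
&\vartheta=-\frac{2\pi Nwvv'}{kq^2}\,\link({\cal S},{\cal S}')|_{\cal V}.
\end{split}
\label{triple}
\end{equation}
Linking number one is realized by two spheres that meet at two points, with $\Omega$ a small ball around one of them. This proves \er{order}.

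The phase $-2\pi Nn_0n_1n_1'/(mp^2)$ of Ref.~\cite{HNY} is the special case $w=n_0k/m$, $v=n_1q/p$, $v'=n_1'q/p$. Its correlation function contains six further factors, which cancel. The three dressing factors from \er{old} each equal $e^{-i\vartheta}$, and the three compensating operators, called $U_{01}$, $U_{01}$ and $U_{11}$ there, each equal $e^{i\vartheta}$. Note that $U_{01}$ and $U_{11}$ depend only on $da$ and $d\phi$, so that in \er{Z} they are c-numbers fixed by the sources.

The exact solution also shows in what sense the wall is topologically ordered. Consider first a static wall on a surface that bounds a region of $Y$. On $S^1\times Y$, the axion has a real lift and $a$ is flat. Hence $I=0$, and the number of states is $k|H^1(Y,\bZ_q)|$ for any genus of the wall. The anyons in \er{triple} are attached to bulk vortices, and give no additional degeneracy.

Next, put $k$ parallel walls with worldvolume $Y$ around a transverse circle. By \er{fusion},
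\begin{equation}
Z={\rm Tr}\,D^k=kq\cdot\frac1q\sum_{a\in H^1(Y,\bZ_q)}T(a)^N.
\end{equation}
Up to the factor $kq$, this is the three-dimensional $\bZ_q$ gauge theory at level $N$, whose $K$-matrix is $\big(\begin{smallmatrix}N&q\\q&0\end{smallmatrix}\big)$~\cite{KS}. The stack therefore has $q^2$ anyons, with the fusion group $\bZ_p\times\bZ_{q^2/p}$ modulo the transparent fermion.

\section{Global 4-group symmetry of walls and vortices}
\label{sec:4group}
A c-number such as \er{triple} is a signal of an anomaly. A higher group is signaled by commutators that produce operators~\cite{BCHK}. Let $P_0=\frac1k\sum_{l=0}^{k-1}e^{il\phi}$ be the projector on the vacuum $j=0$. Equations~\eqref{ops} and \eqref{shift} give
\begin{align}
K(s):=V(s)^{-1}DV(s)D^{-1}&=\big[T(s)W(\gamma_s)\big]^{NP_0},\label{comm1}\\
V(s')^{-1}K(s)V(s')K(s)^{-1}&=e^{2\pi iN\vevs{s,s'}P_0}.\label{comm2}
\end{align}
A wall and a vortex produce a Wilson line that exists in only one vacuum, which is a 2-form generator. A second vortex turns it into a function of $e^{i\phi}$, which is a 3-form generator. We first determine whether the latter can be avoided, and then give the background gauge fields.

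\subsection{Criterion for irreducibility}
The generators can be redefined. We allow the wall to be stacked with a CS term of any integer level $z$, and with any vacuum-dependent phase. We allow the vortex to be dressed with phases and Wilson lines that depend arbitrarily on the vacuum:
\begin{equation}
D'=D\,T^z e^{i\theta_j},\quad V'(s)=V(s)\,h_j(s)\,W\big(\gamma_j(s)\big),
\label{redef}
\end{equation}
with $V'(0)=1$. This includes dressings of the type in \er{old}, and any change of the junction by a line operator of the $\bZ_q$ gauge theory. The level $z$ does not depend on $j$, so the $k$ walls are all dressed alike. Without this condition, one could replace the axionic wall by a bare permutation of the vacua.

We call the 4-group \emph{reducible} if, for some choice in \er{redef}, the group generated by $D'$, $V'(s)$ and $W({\cal C})$ contains no nonconstant function of $j$ on any $Y$. This is necessary for the three operators to close into a 3-group, with 1- and 2-form groups $\bZ_q$ and a c-number anomaly. Indeed, any product would then take the form $D'^wV'(s)W({\cal C})$ up to a constant. If such an operator is a function of $j$, then $s=0$ and $k$ divides $w$. But $D'^k$ is the same in every vacuum, so the function is constant.

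Our main result is the following.

\smallskip\noindent
\emph{The 4-group is reducible if and only if $\nu=0$. If $\nu=0$, the generators can be chosen so that their algebra on every $Y$ is that of the decoupled theory with $N=0$.}
\smallskip

Suppose first that $\nu=0$. Then $N+kz\equiv0$ mod $\tq$ for some $z$. Define $R\ket{j,a}=T(a)^{-zj}\ket{j,a}$, and choose
\begin{equation}
\begin{split}
D'&=DT^z,\\
V'(s)&=R^{-1}V(s)R=V(s)\big[T(s)W(\gamma_s)\big]^{zj}.
\end{split}
\end{equation}
This is of the form in \er{redef}. The operator $RD'R^{-1}$ shifts $j$ by one. Its coefficient is 1 for $j<k-1$, and $T^{N+kz}=1$ for $j=k-1$. Since $R$ commutes with $W$ and $e^{i\phi}$, it maps all the generators to those of $N=0$. There the wall only shifts $j$, the other generators only act on $a$, and no nonconstant function of $j$ is generated.

Conversely, suppose that some choice generates no nonconstant function of $j$ on $Y=L(q,1)$. The states are $\ket{j,x}$, and the Wilson loops are the powers of $\zeta^{2x}$. For $s=1$, \er{redef} gives
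\begin{equation}
V'\ket{j,x}=d_j(x)\ket{j,x+1},\qquad d_j(x)=h_j\zeta^{2y_jx},
\end{equation}
with integers $y_j$. The operator $V'^q$ is the function $\prod_xd_j(x)$ of $j$, so this product is independent of $j$. By \er{lens}, the commutator $K=V'^{-1}D'V'D'^{-1}$ acts in the vacuum $j+1$ as
\begin{equation}
K_{j+1}(x)=\zeta^{(2x+1)(z+N\delta_{j,k-1})}\frac{d_j(x)}{d_{j+1}(x)}.
\label{K}
\end{equation}
It has the form $K_j(x)=\lambda_j\zeta^{2\eta_jx}$. The commutator of $K$ with $V'$ is $\zeta^{2\eta_j}$, so $\eta_j=\eta$ is constant mod $q$. Multiplying $K$ by the Wilson loop $\zeta^{-2\eta x}$ leaves $\lambda_j$, so $\lambda_j=\lambda$ is constant too.

Now take the product of \er{K} over $x=0,\dots,q-1$. The factors $d_j$ cancel, and $\prod_x\zeta^{2x+1}=\zeta^{q^2}=1$. Hence
\begin{equation}
\lambda^q=\zeta^{-\eta q(q-1)}=(-1)^{\eta(q-1)}.
\end{equation}
This implies $\lambda^{\tq}=1$, so that $\lambda=\zeta^e$ for an integer $e$. Finally, take the product of \er{K} over $j$ at $x=0$. The factors $d_j$ cancel again, and
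\begin{equation}
\zeta^{ke}=\zeta^{kz+N}.
\end{equation}
Since $\zeta$ has order $\tq$, we conclude that $N\equiv k(e-z)$ mod $\tq$, that is, $\nu=0$. This completes the proof.

The invariant has a simple meaning. By \er{fusion}, $D$ and $T$ generate an extension of $\bZ_k$ by $\bZ_{\tq}$, and $\nu$ is its class in ${\rm Ext}(\bZ_k,\bZ_{\tq})=\bZ_{\gcd(k,\tq)}$. The 3-form symmetry is forced exactly when this extension of 0-form symmetries does not split. The result for several axions and photons is given in \ref{multi}.

The linking phase of Ref.~\cite{HNY} does not decide this question. For $(N,k,q)=(1,3,3)$, we have $m=p=1$ and that phase is trivial. Nevertheless, $D$ has order 9, the phase in \er{triple} has order 27, and the 4-group is irreducible. For $(3,3,3)$, the phase of Ref.~\cite{HNY} has order 9, but the 4-group is reducible. For an ordinary superconductor, $q=2$, the 4-group is irreducible exactly when $\gcd(k,4)$ does not divide $N$.

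\subsection{Background gauge fields}
Let $N=2\ell$ be even. This also covers odd $N$ when $q$ is odd, since $N\to N+q$ then leaves \er{ops} unchanged. We have $r=q/\gcd(\ell,q)$, and $t:=\ell r/q$ is an integer coprime to $r$. We show that the groups of 0-, 1-, 2- and 3-form symmetries are
\begin{equation}
\bZ_{kr},\qquad\bZ_q,\qquad(\bZ_q)^k,\qquad U(1)^k,
\label{four}
\end{equation}
where the first permutes the $k$ factors of the last two cyclically, and we give the relations between their gauge fields.

Triangulate $M$ with ordered vertices. From here on, $\delta$ is the coboundary, and products of cochains are cup products. Walls and vortices are described by an integer 1-cochain $A$ and an integer 2-cochain $B$, with
\begin{equation}
\delta A=krA',\qquad\delta B=qB'.
\end{equation}
The integer cochains $A'$ and $B'$ mark the junctions. The possible vacua form a $k$-fold cover $\tilde M$ of $M$. Its vertices carry a label $j\in\{0,\dots,k-1\}$, and its edges satisfy $\delta j\equiv A$ mod $k$. On $\tilde M$, the integer cochain
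\begin{equation}
n=(A-\delta j)/k,\qquad \delta n=rA',
\end{equation}
counts the crossings from $j=k-1$ to $j=0$. The 2- and 3-form symmetries have gauge fields $C\in C^3(\tilde M,\bZ_q)$ and $E\in C^4(\tilde M,\bR/\bZ)$. They obey
\begin{align}
\delta C&=t\,A'B-N\,nB'&&\bmod q,\label{post1}\\
\delta E&=\frac1q\,CB-\frac{\ell}{q^2}\,n\,\mathfrak P&&\bmod 1,\label{post2}
\end{align}
where $\mathfrak P=BB+\delta B\cup_1B$ is the Pontryagin square. The right-hand sides are the Postnikov cocycles of the 4-group.

The dynamical fields are a section of $\tilde M$, which represents $\phi$, and an integer 1-cochain $\alpha$ with $\delta\alpha=B-qf$ for an integer cochain $f$, which represents $qa/2\pi$. We sum over the sections and over the gauge classes of $\alpha$ mod $q$, with the weight $q^{-1}\exp(2\pi i\int_M{\cal L})$, where
\begin{equation}
\begin{split}
{\cal L}&=E+\frac1q\,C\alpha-\ell\,n\,\omega,\\
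\omega&=\frac{B\alpha}{q^2}+\frac{\alpha f-B'\cup_1\alpha}{q}.
\end{split}
\label{L}
\end{equation}
In \ref{cochain}, we show that Eqs.~\eqref{post1} and \eqref{post2} are consistent, and that they make this sum invariant under all gauge transformations.

To identify the theory, remove the junctions and set $C=0$ and $E=\ell jBB/(kq^2)$. Then ${\cal L}=\ell\,[(j/k)(B/q)^2-n\omega]$. This is the cochain form of $NI$ in \er{I}, with $\phi=2\pi j/k$ and $F=B/q$. The cochain $n$ is dual to the cut, and $\omega$ is the CS cochain at level two. For this choice, \er{post2} holds up to the vacuum-independent term $NABB/(2kq^2)$, which reproduces \er{anomaly}. In general, the diagonal $U(1)$ in \er{four} acts by c-numbers, and a vacuum-independent violation of \er{post2} is an 't Hooft anomaly.

The term $nB'$ in \er{post1} is the Wilson line of \er{comm1}. The term $A'B$ says that a vortex crossing a junction of $kr$ walls emits the charge $t$. The Postnikov class in \er{post1} has order exactly $r$, as we also show in \ref{cochain}. For $k=1$, the construction reduces to a 3-group of the $\bZ_q$ gauge theory, and for $q=N=2$ it gives the relation $\delta C=A'B$ of Ref.~\cite{BCHK}. For $k>1$, the 4-group is induced from that 3-group along the covering $\tilde M\to M$.

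One case is incomplete. For odd $N$ and even $q$, the results up to and including the criterion hold as proved, but we have not constructed the analogue of \er{L}. It requires a spin refinement of the cochain $\omega$. Another open problem is to extend the criterion to a non-Abelian unbroken gauge group, where the vortices themselves need not be invertible.

\appendix
\section{Derivations of cochain identities}
\label{cochain}
For cochains $u$ and $v$ of degrees $i$ and $i'$, we use Steenrod's formula~\cite{Steenrod}
\begin{equation}
\begin{split}
\delta(u\cup_1v)={}&\delta u\cup_1v+(-1)^iu\cup_1\delta v\\
&-(-1)^{i+i'}uv+(-1)^{ii'+i+i'}vu.
\end{split}
\end{equation}
With $\delta\alpha=B-qf$, $\delta f=B'$ and $\delta B'=0$, we find
\begin{align}
\delta\Big(\frac{B\alpha}{q^2}+\frac{\alpha f}{q}\Big)&=\frac{BB}{q^2}-ff+\frac{B'\alpha-\alpha B'}{q},\\
\delta(B'\cup_1\alpha)&=-B'\cup_1(B-qf)-B'\alpha-\alpha B',\\
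\delta\mathfrak P&=2qB'B-q^2B'\cup_1B'.
\end{align}
The first two equations and the definition of $\omega$ give
\begin{equation}
\delta\omega\equiv\frac{\mathfrak P}{q^2}+\frac{2B'\alpha}{q},\qquad
q\omega\equiv\frac{B\alpha}{q}\pmod 1.
\label{domega}
\end{equation}

We first check consistency, using $\ell r=tq$. The coboundary of the right-hand side of \er{post1} is $(tq-Nr)A'B'=-tqA'B'$, which vanishes mod $q$. The two terms in \er{post2} have the same coboundary mod 1:
\begin{equation}
\delta\Big(\frac{CB}{q}\Big)\equiv\frac{tA'BB-NnB'B}{q}\equiv\delta\Big(\frac{\ell\,n\mathfrak P}{q^2}\Big).
\end{equation}
Thus both right-hand sides are cocycles.

Next, $\delta(\ell n\omega)=tqA'\omega-\ell n\,\delta\omega$ and \er{domega} give, mod 1,
\begin{equation}
\begin{split}
\delta{\cal L}\equiv{}&\Big[\delta E-\frac{CB}{q}+\frac{\ell\,n\mathfrak P}{q^2}\Big]\\
&+\frac1q\big[\delta C-tA'B+NnB'\big]\alpha\equiv0.
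\end{split}
\end{equation}
This holds on a complex of any dimension. A gauge transformation of the backgrounds, including a change of their integer lifts, is a background on $[0,1]\times M$. The section and the gauge class of $\alpha$ extend uniquely from one end to the other. By the Stokes theorem, the corresponding weights agree. The same argument with a constant background shows that the weight depends only on the gauge class of $\alpha$ mod $q$.

Finally, let $\Theta=tA'B-NnB'$. By Shapiro's lemma~\cite{Brown}, its class with coefficients in the permutation module $(\bZ_q)^k$ is an ordinary $\bZ_q$-valued class on the $k$-fold cover of $B\bZ_{kr}\times B^2\bZ_q$. This cover is $B\bZ_r\times B^2\bZ_q$, with $n$ as the $\bZ_r$ gauge field. Since $r\Theta\equiv t\,\delta(nB)$ mod $q$, the order of the class divides $r$.

For the opposite bound, let $X_r$ be a circle with a 2-cell attached by a map of degree $r$. On $X_r\times S^2$, give $n$ unit holonomy around the circle, and let $B$ be the integer generator on $S^2$. Then $B'=0$, and $A'B$ generates $H^4(X_r\times S^2,\bZ_q)=\bZ_q/r\bZ_q=\bZ_r$. Since $t$ is coprime to $r$, the class of $\Theta$ has order $r$.

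\section{Several axions and photons}
\label{multi}
Consider axions $\phi_i$ and photons $a_\mu$, whose $BF$ terms are given by nondegenerate square integer matrices. The Smith normal form makes these matrices diagonal, with entries $k_i$ and $q_\mu$. The coupling is
\begin{equation}
\sum_{i,\mu,\rho}\frac{N_{i\mu\rho}}{8\pi^2}\int\phi_i\,da_\mu\wedge da_\rho,\qquad N_{i\mu\rho}=N_{i\rho\mu}\in\bZ,
\end{equation}
where off-diagonal terms are defined by polarizing \er{I} in $a$. Equation~\eqref{ops} holds for each wall $D_i$, with $T^N$ replaced by
\begin{equation}
T_i=\prod_\mu T(a_\mu)^{N_{i\mu\mu}}\prod_{\mu<\rho}e^{2\pi iN_{i\mu\rho}\vevs{a_\mu,a_\rho}}.
\end{equation}
In \er{redef}, we allow $D_i$ to be stacked with any term $T_i'$ of the same form, with integer levels $z_{i\mu\rho}$. The 4-group is then reducible if and only if, for all $i$ and all $\mu\neq\rho$,
\begin{equation}
\gcd(k_i,\tq_\mu)\mid N_{i\mu\mu},\qquad\gcd(k_i,q_\mu,q_\rho)\mid N_{i\mu\rho}.
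\label{multicrit}
\end{equation}

To prove sufficiency, note that $T(a_\mu)^{\tq_\mu}=1$ and that $g\vevs{a_\mu,a_\rho}=0$ for $g=\gcd(q_\mu,q_\rho)$. If \er{multicrit} holds, we can therefore solve $T_iT_i'^{k_i}=1$ for every $i$. Conjugation by $R=\prod_iT_i'^{-j_i}$ decouples the walls as before.

To prove necessity, fix $i$ and $\mu$, take $Y=L(q_\mu,1)$, and let $V'$ shift $a_\mu$ by the generator $s$. Write $a_\mu=xs$ and $a_\rho=(q_\mu/g)x's$ with $x'\in\bZ_g$, so that $\vevs{a_\mu,a_\rho}=xx'/g$. In each vacuum, $K=V'^{-1}D_i'V'D_i'^{-1}$ is a phase times a character of the flat connections. If no nonconstant function of the vacuum is generated, the commutators of $K$ with all the vortices force the character $\chi$ to be the same in every vacuum. The phase $\lambda$ is then the same too. The product of $K$ over the $k_i$ values of $j_i$ gives
\begin{equation}
(\lambda\chi(a))^{k_i}=\frac{(T_iT_i'^{k_i})(a+s)}{(T_iT_i'^{k_i})(a)}.
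\end{equation}
When all the other photons vanish, the argument following \er{K} applies unchanged, and yields the first condition in \er{multicrit}. The dependence on $x'$ shows that $N_{i\mu\rho}+k_iz_{i\mu\rho}$ is a multiple of $k_i$ mod $g$, which is the second condition.

\end{document}
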